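\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\HU}{HU}
\DeclareMathOperator{\oU}{U}
\DeclareMathOperator{\oH}{H}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\ol}{\overline}
\newcommand{\Hc}{H_{\mathrm{c}}}
\newcommand{\cf}{\textit{cf.\ }}

\begin{document}

\title{Heisenberg--Weil representations for finite unitary groups\\
and a congruence modulo $q+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imai and Tsushima realized the Heisenberg--Weil representation
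of a finite unitary group in the cohomology of the variety
$z^q+z=\sum_{i=1}^n x_i^{q+1}$.
We give a short proof of their theorem which treats all $n$ and $q$ at once.
A point count shows that the character of the unitary group on the cohomology
is rational, which determines it up to sign,
and the same count read modulo $q+1$ gives the sign.
No structure theory of unitary groups is used,
and G\'erardin's character formula comes out as a consequence.
\end{abstract}

\section{Introduction}
Let $q$ be a power of a prime $p$, and let $\ell \neq p$ be another prime.
The standard hermitian form $h_n$ on $\bF_{q^2}^n$ gives rise to
a Heisenberg group $\oH(h_n)$, on which the unitary group $\oU(h_n)$ acts.
Each non-trivial character $\psi$ of the center of $\oH(h_n)$
is the central character of exactly one irreducible representation.
G\'erardin \cite[Theorems 3.3 and 4.9.2]{Ger} showed that
this representation has an extension $\rho_{\HU(h_n),\psi}$ to
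$\HU(h_n)=\oH(h_n) \rtimes \oU(h_n)$ whose trace at $g \in \oU(h_n)$ is
$(-1)^n(-q)^{\dim \Ker (g-1)}$.
This is the Heisenberg--Weil representation.

The group $\HU(h_n)$ also acts on the hypersurface
$X_n \subset \bA^{n+1}$ over $\ol{\bF}_q$ with equation
$z^q+z=\sum_{i=1}^n x_i^{q+1}$.
The purpose of this paper is to give a simpler proof of
the main theorem of Imai and Tsushima \cite[Theorem 2.5]{IT}:

\begin{thmn}
For every $q$, every $n \geq 1$ and every $\psi \neq 1$, the space
$\Hc^i(X_n,\ol{\bQ}_{\ell})[\psi]$ vanishes for $i \neq n$, and
\[
 \Hc^n(X_n,\ol{\bQ}_{\ell})[\psi] \simeq \rho_{\HU(h_n),\psi}
\]
as representations of $\HU(h_n)$.
\end{thmn}

A dimension count shows that the two sides agree up to
a twist by a linear character of $\oU(h_n)$,
and the problem is to exclude such a twist.
In \cite{IT}, this is done by listing the linear characters.
The list relies on the perfectness of $\SU_n(\bF_q)$ in general,
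on a character table of Ennola for $(n,q)=(2,3)$,
and on the structure of $\oU_2(\bF_2)$ for $(n,q)=(2,2)$.
The characters factoring through the determinant are then excluded by
decomposing the cohomology of $X_1$ with Kummer sheaves,
and the remaining ones for $(n,q)=(2,2)$ by a computation with cup products.
Similar twists occur in Deligne--Lusztig theory of positive depth,
where Liu and Nie \cite{LN} identify them under a mild condition on $q$.
Takaya \cite{Tak} realizes a wider class of Heisenberg--Weil representations
geometrically for all $q$, by computing traces of tame elements and
reducing the exceptional cases to \cite{IT}.

We keep the dimension count and replace all the other steps by one observation.
For any $g \in \oU(h_n)$, the trace formula writes the Lefschetz number of
$g$ times Frobenius on the $\psi$-part as a character sum over an
$\bF_{q^2}$-vector space.
The origin contributes $1$, and every punctured line contributes
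a multiple of $q+1$.
Since Frobenius acts as a scalar, the trace of $g$ is rational,
which leaves only a sign to be found.
That sign is congruent to $1$ modulo $q+1 \geq 3$.

The argument has no case distinction, and uses
cohomology with constant coefficients only.
Its one geometric tool beyond the dimension count is
the Grothendieck--Lefschetz trace formula.
It uses no result of \cite{IT}.
Nor does it use G\'erardin's theorems, which are an input in \cite{IT}:
the existence of an extension with the above character is proved along the way.

Some of the ingredients are known.
The reduction of the dimension count to a curve is that of \cite{IT}.
Lemma \ref{lem:abs} is the unitary version of Howe's formula for the
absolute value of the Weil character \cite{How} (\cf \cite[\S 4]{Ger}),
and we give its standard proof.
Schur's lemma and the point count for $n=1$ and $g=1$ are used
in \cite{ITShin} to find the Frobenius eigenvalue on $X_1$;
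for Fermat hypersurfaces this method goes back to
Tate and Thompson (\cf \cite{HM}).
Singling out an extension of a Heisenberg representation by a congruence
also has a precedent, in the parity condition used by Isaacs \cite{Isa}
in the case of odd order.
Our contribution is the congruence of Lemma \ref{lem:cong}
and its use in proving the theorem.

Section \ref{sec:HW} contains the definitions and Howe's formula.
Section \ref{sec:geom} contains the dimension count, the congruence and
the proof of the theorem.
We do not revisit the applications to the Howe correspondence
given in \cite{IT}.

\subsection*{Notation}
Varieties are taken over $\ol{\bF}_q$, and representations are
finite-dimensional over $\ol{\bQ}_{\ell}$.
We abbreviate $\Hc^i(Y,\ol{\bQ}_{\ell})$ to $\Hc^i(Y)$.
An automorphism $\gamma$ of $Y$ acts on this space by $(\gamma^{-1})^*$.
The symbol $[\psi]$ stands for the $\psi$-isotypic part.

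\section{Heisenberg--Weil representation}\label{sec:HW}
\subsection{Definition}
Fix $n \geq 1$. For $x,y \in \ol{\bF}_q^{\,n}$, we put
$h_n(x,y)=\sum_{i=1}^n x_i^q y_i$.
This restricts to a hermitian form on $V=\bF_{q^2}^n$,
whose isometry group is denoted by $\oU(h_n)$.
For $g \in \oU(h_n)$, the identity $h_n(gx,gy)=h_n(x,y)$ holds
for all $x,y \in \ol{\bF}_q^{\,n}$, since it holds on the standard basis.
We write $N(g)=\dim_{\bF_{q^2}} \Ker (g-1 \colon V \to V)$.

The unitary Heisenberg group is
\begin{gather*}
 \oH(h_n)=\{ (v,a) \in V \times \bF_{q^2} \mid a^q+a=h_n(v,v) \}, \\
 (v,a)(v',a')=(v+v',a+a'+h_n(v,v')).
\end{gather*}
We identify its center with
$Z=\{ a \in \ol{\bF}_q \mid a^q+a=0 \}$,
which is an $\bF_q$-line in $\bF_{q^2}$.
The quotient by the center is $V$.
The action $g(v,a)=(gv,a)$ defines
$\HU(h_n)=\oH(h_n) \rtimes \oU(h_n)$.

Fix a non-trivial character $\psi$ of $Z$.
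The Stone--von Neumann theorem says that,
up to isomorphism, $\oH(h_n)$ has exactly one irreducible representation
$\rho_{\oH(h_n),\psi}$ on which $Z$ acts by $\psi$,
and that its dimension is $q^n$.
The Heisenberg--Weil representation $\rho_{\HU(h_n),\psi}$ is defined as
the extension of $\rho_{\oH(h_n),\psi}$ to $\HU(h_n)$ such that
\begin{equation}\label{eq:char}
 \Tr \rho_{\HU(h_n),\psi}(g)=(-1)^n(-q)^{N(g)}
 \quad \textrm{for $g \in \oU(h_n)$}.
\end{equation}
There is at most one such extension up to isomorphism.
Indeed, two extensions differ by a linear character of $\oU(h_n)$
by Schur's lemma, and the right hand side of \eqref{eq:char} never vanishes.
Existence will follow from Theorem \ref{thm:main}.

\subsection{Absolute value of the character}

\begin{lem}\label{lem:abs}
Let $M$ be any extension of $\rho_{\oH(h_n),\psi}$ to $\HU(h_n)$. Then
\[
 \Tr(g;M) \Tr(g^{-1};M)=q^{2N(g)} \quad \textrm{for $g \in \oU(h_n)$}.
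\]
\end{lem}
\begin{proof}
The left hand side is the trace of conjugation by $g$ on $\End (M)$.
For each $v \in V$, choose $(v,a_v) \in \oH(h_n)$, and let
$e_v$ be its image in $\End (M)$.
By Burnside's theorem, these $q^{2n}$ operators span $\End (M)$,
so they form a basis.
We have $g e_v g^{-1}=\psi(a_v-a_{gv})e_{gv}$.
Hence the trace is the number of $v \in V$ with $gv=v$.
\end{proof}

\section{Geometric construction}\label{sec:geom}
The variety $X_n$ consists of the points
$(x,z) \in \bA^n \times \bA^1$ with $z^q+z=h_n(x,x)$.
The action of $\HU(h_n)$ on it is given by
\[
 (v,a)(x,z)=(x+v,z+a+h_n(v,x)), \qquad g(x,z)=(gx,z).
\]
In particular, $Z$ acts by translation of $z$, and
the projection $X_n \to \bA^n$ is a $Z$-torsor.
Let $F$ denote the map raising all coordinates to the power $q^2$.
It commutes with the action of $\HU(h_n)$.

Besides the K\"unneth formula and the cohomology of curves,
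we use two standard facts on an affine variety $Y$
(\cf \cite[Chapter 10]{DM}).
First, $\Hc^i(Y/K) \simeq \Hc^i(Y)^K$ for a finite group $K$ acting on $Y$.
Second, if $Y$ is defined over $\bF_{q^2}$ with Frobenius endomorphism $F$, and
$\gamma$ is an automorphism of finite order commuting with $F$, then
\begin{equation}\label{eq:Lef}
 \sum_i (-1)^i \Tr (\gamma F^*;\Hc^i(Y))
 =\# \{ P \in Y(\ol{\bF}_q) \mid F(P)=\gamma P \}.
\end{equation}
This is the Grothendieck--Lefschetz trace formula for $\gamma^{-1}F$,
which is the Frobenius endomorphism of another $\bF_{q^2}$-form of $Y$
(\cf \cite[proof of Proposition 3.3]{DL}).

\subsection{Dimension}
We put $M=\Hc^n(X_n)[\psi]$.

\begin{lem}\label{lem:dim}
We have $\Hc^i(X_n)[\psi]=0$ for $i \neq n$, and $\dim M=q^n$.
\end{lem}
\begin{proof}
The curve $X_1$ is the complement of one point in
the smooth plane curve $z^qw+zw^q=x^{q+1}$, which has genus $q(q-1)/2$.
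Hence $\Hc^0(X_1)=0$, the action of $Z$ on $\Hc^2(X_1)$ is trivial,
and $\dim \Hc^1(X_1)=q(q-1)$.
Moreover, $\Hc^1(X_1)^Z \simeq \Hc^1(\bA^1)=0$.
The automorphisms $(x,z) \mapsto (cx,c^{q+1}z)$ with
$c \in \bF_{q^2}^{\times}$ normalize $Z$ and
permute its $q-1$ non-trivial characters transitively.
So each of these characters has multiplicity $q$ in $\Hc^1(X_1)$,
which is the claim for $n=1$.

Let $K$ be the kernel of the sum map $Z^n \to Z$.
Since $X_1^n$ is a $Z^n$-torsor over $\bA^n$, the morphism
$(x_i,z_i)_i \mapsto ((x_i)_i,\sum_i z_i)$ induces an isomorphism
$X_1^n/K \simeq X_n$ of $Z$-torsors.
The K\"unneth formula now gives an isomorphism of graded spaces
$\Hc^*(X_n)[\psi] \simeq (\Hc^*(X_1)[\psi])^{\otimes n}$.
\end{proof}

\subsection{Congruence}

\begin{lem}\label{lem:cong}
For every $g \in \oU(h_n)$, the number
$S(g)=(-1)^n \Tr (gF^*;M)$ is an integer congruent to $1$ modulo $q+1$.
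\end{lem}
\begin{proof}
We put
\[
 V_g=\{ x \in \ol{\bF}_q^{\,n} \mid F(x)=gx \}, \qquad
 Q(x)=h_n(x,x)^q-h_n(x,x).
\]
The set $V_g$ is an $\bF_{q^2}$-vector space.
It is finite, because $F^m$ fixes it pointwise if $g^m=1$.
For $x \in V_g$, we have $Q(x) \in Z$, since
\[
 Q(x)^q+Q(x)=h_n(x,x)^{q^2}-h_n(x,x)=h_n(gx,gx)-h_n(x,x)=0.
\]
Every point $(x,z)$ of $X_n$ satisfies
$z^{q^2}-z=(z^q+z)^q-(z^q+z)=Q(x)$.
Thus, for $a \in Z$, the equation $F(x,z)=(gx,z+a)$ holds if and only if
$x \in V_g$ and $Q(x)=a$.
There are $q$ points of $X_n$ above each $x$.
We apply \eqref{eq:Lef} to $\gamma=ag$,
multiply by $q^{-1}\psi(-a)$ and sum over $a \in Z$.
This projects the cohomology onto its $\psi$-part,
so Lemma \ref{lem:dim} gives
\begin{equation}\label{eq:sum}
 S(g)=\sum_{x \in V_g} \psi(-Q(x)).
\end{equation}
The term $x=0$ equals $1$.
We have $Q(cx)=c^{q+1}Q(x)$ for $c \in \bF_{q^2}^{\times}$,
and $c \mapsto c^{q+1}$ maps $\bF_{q^2}^{\times}$ onto $\bF_q^{\times}$
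with fibers of size $q+1$.
Hence a punctured line $\bF_{q^2}^{\times}x$ in $V_g$ contributes
\[
 (q+1)\sum_{s \in \bF_q^{\times}} \psi(-sQ(x)).
\]
The last sum is $q-1$ or $-1$, because
$s \mapsto \psi(-sQ(x))$ is a character of $\bF_q$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
The representation $M$ of $\HU(h_n)$ extends $\rho_{\oH(h_n),\psi}$, and
\[
 \Tr(g;M)=(-1)^n(-q)^{N(g)} \quad \textrm{for $g \in \oU(h_n)$}.
\]
In other words, $\rho_{\HU(h_n),\psi}$ exists and is isomorphic to
$\Hc^n(X_n,\ol{\bQ}_{\ell})[\psi]$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:dim} and the Stone--von Neumann theorem,
the restriction of $M$ to $\oH(h_n)$ is $\rho_{\oH(h_n),\psi}$.
Hence $F^*$ acts on $M$ as a scalar by Schur's lemma.
We put $t(g)=(-1)^n\Tr(g;M)$.
Then $S$ is a constant multiple of $t$, and $t(1)=(-q)^n$, so
\begin{equation}\label{eq:St}
 S(1)\,t(g)=(-q)^n S(g).
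\end{equation}
By Lemma \ref{lem:cong}, both $S(1)$ and $S(g)$ are non-zero integers.
Therefore $t(g)$ is rational, and so it equals
its Galois conjugate $t(g^{-1})$.
Lemma \ref{lem:abs} then gives
$t(g)=\varepsilon (-q)^{N(g)}$ for some $\varepsilon \in \{\pm 1\}$.
Each of $S(1)$, $S(g)$ and $-q$ is congruent to $1$ modulo $q+1$,
so \eqref{eq:St} yields $\varepsilon \equiv 1 \pmod{q+1}$.
As $q+1 \geq 3$, we obtain $\varepsilon=1$.
\end{proof}

Together with the vanishing in Lemma \ref{lem:dim},
this proves the theorem stated in the introduction.

\begin{rem}
For $g=1$, we have $V_g=V$ and $Q$ vanishes on $V$,
so \eqref{eq:sum} gives $S(1)=q^{2n}$.
Thus the scalar by which $F^*$ acts on $M$ is $(-q)^n$,
in agreement with \cite{ITShin}.
\end{rem}

\end{document}
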